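\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\a{\alpha}\def\b{\beta}\def\e{\varepsilon}\def\g{\gamma}
\def\G{\Gamma}\def\D{\Delta}\def\th{\theta}\def\s{\sigma}
\def\l{\lambda}\def\t{\tau}
\def\hd{\bar d}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}

\begin{document}
\title{The travelling salesperson in a randomly weighted dense graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph that has a regular spanning subgraph of linear degree. Add $m$ random edges, where $m\to\infty$ arbitrarily slowly and $m=o(n^2)$, and give all edges independent uniform or exponential weights. We show that the minimum weight of a Hamilton cycle is asymptotically the value of an explicit concave maximization problem on $G$. If $G$ is $\a n$-regular then this value is $2.0415\ldots/\a$. The constant of the complete graph is rescaled by the density in this way only when $G$ is nearly regular. We obtain corresponding formulas for the assignment problem and the asymmetric travelling salesperson problem. These rest on a formula for the maximum weight of a subgraph of bounded degree, valid for any host graph and any independent bounded weights that are sparsely supported.
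\end{abstract}

\section{Introduction}
Few optimization problems with random data have known limiting constants, and the best known of them are posed on complete graphs. With independent uniform $[0,1]$ weights, the minimum spanning tree of $K_n$ has weight close to $\zeta(3)$ \cite{F85}, the minimum perfect matching of $K_{n,n}$ has weight close to $\zeta(2)$ \cite{A01}, and the minimum Hamilton cycle of $K_n$ has weight close to $2.0415\ldots$ \cite{W10}. One would like to know what replaces these numbers on other graphs.

Frieze \cite{F} studied this in the randomly perturbed model of Bohman, Frieze and Martin \cite{BFM}. He added random edges to an $\a n$-regular graph and showed that the answer for the complete graph is multiplied by $1/\a$ for spanning trees, for shortest paths and, under a pseudo-randomness condition, for bipartite matchings. He did not treat irregular graphs, and he raised the Travelling Salesperson problem as a question. We answer that question here. We also drop regularity, which changes the form of the answer.

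Let $G(m)$ be $G$ together with $m$ of its non-edges, chosen uniformly at random (all of them, if there are fewer than $m$). Its edges have independent copies $X(e)$ of a fixed random variable $X\geq0$ with $\Pr(X\leq x)/x\to1$ as $x\downarrow 0$. We write $a_n\approx b_n$ for $a_n=(1+o(1))b_n$, $a_n\ll b_n$ for $a_n=o(b_n)$, and $x_+$ for $\max\set{x,0}$.

Our answers are expressed through one functional. Fix an integer $b\geq1$. Give each vertex $v$ of a graph $G=(V,E)$ an independent variable $\G_v$ with the Gamma$(b)$ distribution, that of a sum of $b$ independent mean one exponentials. For bounded measurable functions $y_v:(0,\infty)\to\mathbb R$, put $Y_v=y_v(\G_v)$ and
\begin{equation}\label{beta}
\Psi_G(y)=\sum_{v\in V}\E(\G_vY_v)-\frac12\sum_{uv\in E}\E\brac{(Y_u+Y_v)_+^2},\qquad \b_b(G)=\sup_y\Psi_G(y).
\end{equation}
Note that $\Psi_G$ is concave. If $G$ is $d$-regular then $\b_b(G)=\t_b|V|/d$ (see the appendix), where, for independent Gamma$(b)$ variables $\G,\G'$,
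\begin{equation}\label{tau}
\t_b=\sup_y\set{\E(\G y(\G))-\frac14\E\brac{(y(\G)+y(\G'))_+^2}}.
\end{equation}

\subsection{Hamilton cycles}
Let $tsp(G)$ be the minimum weight of a Hamilton cycle of $G$. The limit of $tsp(K_n)$ was predicted by Krauth and M\'ezard \cite{KM}, following M\'ezard and Parisi \cite{MP}. Frieze \cite{F04} showed that $tsp(K_n)$ is asymptotic to the minimum weight of a 2-factor, and W\"astlund \cite{W10} established the limit. Both proofs use the symmetry of $K_n$. We know of no earlier determination of the constant for general dense regular graphs, or for irregular ones. Our main theorem is the following.

\begin{theorem}\label{th1}
Fix $\a>0$. Suppose that $G$ has $n$ vertices and a regular spanning subgraph of degree at least $\a n$, and that $1\ll m\ll n^2$. Then w.h.p.
\[
tsp(G(m))\approx\b_2(G).
\]
If the minimum degree of $G$ is at least $(\frac12+c)n$ for a constant $c>0$, then we may also take $m=0$.
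\end{theorem}

Every graph of minimum degree at least $n/2$ has a regular spanning subgraph of degree at least $n/4-O(1)$, by Katerinis \cite{Kat}, and so is covered by the theorem. The condition $m\to\infty$ is best possible: if $G$ is a disjoint union of two equal cliques, then a tour must pay for two of the $m$ added edges. Linear minimum degree cannot replace the hypothesis on $G$, since a tour of $K_{n/3,2n/3}(m)$ uses $n/3$ added edges and so has unbounded weight.

Taking $G=K_n$ and comparing with \cite{W10} gives $\t_2=2.0415\ldots$.

\begin{corollary}\label{cor}
Let $G,m$ be as in Theorem \ref{th1}, and let $G$ have degrees $d_v$ and average degree $\hd$.
\begin{enumerate}[(a)]
\item If $G$ is $\a n$-regular then w.h.p. $tsp(G(m))\approx\t_2/\a$.
\item W.h.p. $tsp(G(m))\geq(\t_2-1)n/\hd+\sum_v1/d_v-o(1)$. Moreover, $tsp(G(m))\approx\t_2n/\hd$ w.h.p. if and only if $\sum_v|d_v-\hd|=o(n^2)$.
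\item If $G$ converges in cut distance to a graphon $W$, then $tsp(G(m))$ converges in probability to
\[
\sup_y\set{\int_0^1\E(\G y(x,\G))\,dx-\frac14\int_0^1\!\!\int_0^1W(x,x')\,\E\brac{(y(x,\G)+y(x',\G'))_+^2}dx\,dx'},
\]
where $y$ is bounded and measurable and $\G,\G'$ are independent Gamma$(2)$ variables.
\end{enumerate}
\end{corollary}

\subsection{Bipartite matchings and directed tours}
Let $D$ be a digraph, with loops allowed. Let $D^\pm$ be the bipartite graph on two copies of $V(D)$ that has an edge $u^+v^-$ for each arc $uv$. Every balanced bipartite graph has this form. Let $ap(D)$ be the minimum weight of a perfect matching of $D^\pm$, and $atsp(D)\geq ap(D)$ the minimum weight of a directed Hamilton cycle of $D$.

Aldous \cite{A92,A01} found the limit of $ap$ for $K_{n,n}$. His constant was extended to random bipartite graphs by Frieze and Johansson \cite{FJ}, and to pseudo-random regular ones with $m\gg n^{49/25}$ in \cite{F}. Frieze and Michaeli \cite{FM} proved that $atsp\approx ap$ when $n^{2-\e}$ random arcs are added to a digraph with linear in- and out-degrees, without finding the common value.

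\begin{theorem}\label{th2}
Fix $\a>0$. Suppose that $D$ has $n$ vertices and a spanning subdigraph whose in- and out-degrees all equal some $d\geq\a n$. Let $1\ll m\ll n^2$. Then w.h.p.
\[
atsp(D(m))\approx ap(D(m))\approx\b_1(D^\pm).
\]
If all in- and out-degrees of $D$ are at least $(\frac12+c)n$ for a constant $c>0$, then we may also take $m=0$.
\end{theorem}

Comparison with \cite{A01} gives $\t_1=\pi^2/12$. So for $\a n$-regular $D$ the value is $\zeta(2)/\a$, which is what \cite{F} conjectures for the expected weight of the matching.

\subsection{Subgraphs of bounded degree}
The source of \eqref{beta} is a result that needs neither density nor identically distributed weights. Let the edges of a graph $G$ have independent weights $w_e\in[0,1]$, and let $mw_b(G)$ be the maximum weight of a subgraph with maximum degree at most $b$. For sparse Erd\H{o}s--R\'enyi graphs this was studied by Karp and Sipser \cite{KS}, Gamarnik \cite{Ga}, and Gamarnik, Nowicki and Swirszcz \cite{GNS}.

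For measurable $f_v:(0,\infty)\to[0,1]$ put $Z_v=f_v(\G_v)$, with the $\G_v$ independent of the weights, and let
\[
\Phi(f)=\sum_{v\in V}\E(\G_vZ_v)+\sum_{uv\in E}\E(w_{uv}-Z_u-Z_v)_+.
\]

\begin{theorem}\label{th3}
For all $b,K,\e$ there is $p_0>0$ with the following property. Let $G$ be any graph on $n$ vertices, and suppose that $p_e=\Pr(w_e>0)$ satisfies $p_e\leq p_0$ for every edge $e$ and $\sum_{e\ni v}p_e\leq K$ for every vertex $v$. Then
\[
\left|\E(mw_b(G))-\min_f\Phi(f)\right|\leq\e n\qquad\text{and}\qquad \mathrm{Var}(mw_b(G))\leq Kn.
\]
\end{theorem}

The dual of the linear programming relaxation minimizes $\sum_vbz_v+\sum_{uv}(w_{uv}-z_u-z_v)_+$, where the prices $z_v$ may depend on all of the weights. Theorem \ref{th3} says that we get the same value if the prices are independent of the weights, provided that each capacity $b$ is replaced by a Gamma$(b)$ variable. Gamma variables also appear in W\"astlund's urn model for $K_n$ \cite{W10}. For a different convexity property of the cavity method, on a fixed graph at positive temperature, see Vontobel \cite{Vo} and Lelarge \cite{Le}.

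We prove Theorem \ref{th3} in Section \ref{secW}. In Section \ref{secC} we show that any cover by few paths can be turned into a Hamilton cycle at small cost. Section \ref{secT} combines the two.

\section{Subgraphs of bounded degree}\label{secW}
Resampling $w_e$ changes $mw_b$ by at most 1, and does so with probability at most $2p_e$. The variance bound therefore follows from the Efron--Stein inequality.

Multiplying the $w_e$ by independent uniform $[1-\s,1]$ variables changes $\E(mw_b)$ and $\Phi$ by at most $\s Kn$. So we may assume that the $w_e$ have no atoms in $(0,1]$. Let $G_+$ be the random graph formed by the edges of positive weight.

\subsection{The minimizer}
The functional $\Phi$ is convex and continuous on a closed, bounded, convex subset of a Hilbert space, so it has a minimizer $f$. For $z\geq0$ let
\[
\Lambda_v(z)=\sum_{u\sim v}\Pr(w_{uv}-Z_u>z).
\]
This is continuous and non-increasing, with $\Lambda_v(1)=0$. The terms of $\Phi$ that involve $f_v$ add up to $\E\big(\G_vZ_v+\int_{Z_v}^1\Lambda_v(z)\,dz\big)$. Minimizing for each value of $\G_v$, we see that almost surely
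\begin{equation}\label{kkt}
\text{either}\quad\G_v=\Lambda_v(Z_v),\quad\text{or}\quad Z_v=0\text{ and }\G_v\geq\Lambda_v(0).
\end{equation}
This has two consequences. First, for $z\geq0$,
\begin{equation}\label{rde}
\Pr(Z_v>z)=\Pr(\G_v<\Lambda_v(z))=\Pr(Po(\Lambda_v(z))\geq b).
\end{equation}
Second, $\E(\G_vZ_v)=\E(\Lambda_v(Z_v)Z_v)=\sum_{u\sim v}\E(Z_v1_{w_{uv}>Z_u+Z_v})$, and so
\begin{equation}\label{value}
\min\Phi=\sum_{uv\in E}\E\brac{w_{uv}1_{w_{uv}>Z_u+Z_v}}.
\end{equation}

\subsection{A Poisson tree}
The construction here follows Aldous \cite{A01}. Let $T_v$ be the following random tree, whose root $o$ has type $v$. For each neighbor $u$ of $v$ in $G$, a node of type $v$ has $Po(p_{uv})$ children of type $u$. The edges to these children have independent weights, distributed as $w_{uv}$ conditioned to be positive.

Write $\max_b$ for the $b$th largest positive member of a list, or 0 if there are fewer than $b$ positive members. Give the nodes at depth $h$ independent labels, a node of type $u$ receiving a copy of $Z_u$. Label the nodes above them by
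\[
\ell(i)=\max\nolimits_b\set{w_{ij}-\ell(j):j\text{ a child of }i}.
\]
By \eqref{rde}, the labels at depth $h-1$ are again independent copies of the appropriate $Z_u$, given the tree down to that depth. So these laws are consistent as $h$ varies, and Kolmogorov's theorem gives a labelling of all of $T_v$. The labelled subtrees at the children of $o$ are independent copies of the corresponding $T_u$.

Put $\mu(j\to i)=\ell(j)$ when $j$ is a child of $i$. Working away from the root, define the remaining messages so that
\begin{equation}\label{msg}
\mu(i\to j)=\max\nolimits_b\set{w_{ik}-\mu(k\to i):k\sim i,\ k\neq j}
\end{equation}
holds for every directed edge.

Write $\langle\cdot\rangle$ for the sum over $v\in V$ of the expectation in $T_v$. By the Mecke formula for Poisson processes, $\langle\sum_{j\sim o}g(o,j)\rangle$ is a sum over ordered pairs $v,u$ of adjacent vertices. The term for $v,u$ is the expectation of $g1_{w_{uv}>0}$ in the network obtained by joining the roots of independent copies of $T_v,T_u$ by an edge of weight $w_{uv}$. In that network the messages directed towards or along the new edge are the labels, and \eqref{msg} determines the others. This description is symmetric in $u,v$. Hence
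\begin{equation}\label{mtp}
\Big\langle\sum_{j\sim o}g(o,j)\Big\rangle=\Big\langle\sum_{j\sim o}g(j,o)\Big\rangle
\end{equation}
for every bounded function $g$ of a directed edge and the unrooted network with its messages.

Let $x^*_{ij}=1$ if $w_{ij}>\mu(i\to j)+\mu(j\to i)$, and $x^*_{ij}=0$ otherwise. Ties have probability zero. By the description above and \eqref{value},
\begin{equation}\label{primal}
P:=\Big\langle\frac12\sum_{j\sim o}w_{oj}x^*_{oj}\Big\rangle=\min\Phi .
\end{equation}

We next construct a dual solution. Let $a_{ij}=w_{ij}-\mu(j\to i)$, and let $s_i$ and $t_i$ be $\max_b$ and $\max_{b+1}$ of the list $(a_{ij})_{j\sim i}$. Put $z_i^*=(s_i+t_i)/2$. By \eqref{msg}, $x^*_{ij}=1$ exactly when $a_{ij}$ is positive and is one of the $b$ largest members of this list. In that case $a_{ij}\geq s_i$ and $\mu(i\to j)=t_i$. Otherwise $a_{ij}\leq t_i$ and $\mu(i\to j)=s_i$. Applying this at both ends of the edge and averaging gives
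\begin{equation}\label{slack}
\begin{gathered}
x^*_{ij}=1\ \Rightarrow\ w_{ij}\geq z_i^*+z_j^*,\qquad x^*_{ij}=0\ \Rightarrow\ w_{ij}\leq z_i^*+z_j^*,\\
\sum_{j\sim i}x_{ij}^*\leq b,\text{ with equality if }z_i^*>0.
\end{gathered}
\end{equation}
For prices $z_i\in[0,1]$ that do not depend on the position of the root, let
\[
\mathcal D(z)=\Big\langle bz_o+\frac12\sum_{j\sim o}(w_{oj}-z_o-z_j)_+\Big\rangle .
\]
Using $(w_{oj}-z_o-z_j)_+\geq x^*_{oj}(w_{oj}-z_o-z_j)$, then \eqref{mtp} and \eqref{slack}, we get
\begin{equation}\label{dual}
\mathcal D(z)\geq P=\mathcal D(z^*).
\end{equation}

\subsection{From the tree to the graph}
Let $LP$ be the maximum of $\sum_e w_ex_e$ on $G_+$, subject to $0\leq x_e\leq1$ and $\sum_{e\ni v}x_e\leq b$. We can also read $\langle\cdot\rangle$ as the sum over $v$ of the expectation in $G_+$ rooted at $v$. Then \eqref{mtp} is trivial. By linear programming duality, \eqref{dual} holds with $P=\E(LP)$ and an optimal dual solution $z^*\in[0,1]^V$.

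We compare the two values of $P$ by running one local algorithm in both networks. (That packing programs can be approximated locally goes back at least to \cite{KMW}.) Fix an integer $R$. Let $z^0=0$ and
\[
g_i^t=b-|\set{j\sim i:w_{ij}>z_i^t+z_j^t}|,
\]
and let $z_i^{t+1}$ be the point of $[0,1]$ nearest to $z_i^t-R^{-1/2}g_i^t$. Then
\[
(z_o^{t+1}-z_o^*)^2\leq(z_o^t-z_o^*)^2-2R^{-1/2}g_o^t(z_o^t-z_o^*)+R^{-1}(b+\deg o)^2 .
\]
Convexity and \eqref{mtp} give $\mathcal D(z^t)-\mathcal D(z^*)\leq\langle g_o^t(z_o^t-z_o^*)\rangle$. Summing over $t<R$ and using \eqref{dual}, we find that in both networks
\begin{equation}\label{local}
0\leq\frac1R\sum_{t<R}\mathcal D(z^t)-P\leq R^{-1/2}\langle(b+\deg o)^2\rangle=O_{b,K}(nR^{-1/2}).
\end{equation}

For $t<R$, the quantity averaged in $\mathcal D(z^t)$ is at most $b+\deg o$. It depends only on the weighted edges that meet nodes within distance $R$ of $o$. Explore these edges breadth first in $G_+$ and in $T_v$, coupling each Bernoulli variable with the corresponding Poisson variable. If $s$ vertices have been discovered, then the coupling fails at the next vertex with probability at most $Kp_0+2sp_0$. The second term covers edges to vertices or types already seen. The number of nodes of $T_v$ within depth $R+1$ has second moment $O_{K,R}(1)$, so the coupling fails with probability $O_{K,R}(p_0)$. By Cauchy--Schwarz, the two values of $\mathcal D(z^t)$ differ by $O_{b,K,R}(np_0^{1/2})$. Taking $R$ large and then $p_0$ small, \eqref{primal} and \eqref{local} give
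\[
|\E(LP)-\min\Phi|\leq\e n/2.
\]

It remains to round. Take an optimal extreme point, with $s$ fractional edges say. These must meet at least $s$ vertices whose constraints are tight, and each such vertex meets at least two of them. So the fractional edges form vertex-disjoint cycles of tight vertices. An even cycle could be perturbed, so the cycles are odd and carry the value $1/2$. Replacing each cycle by its heaviest maximum matching loses at most $1/2$.

At most $n/L$ of the cycles are longer than $L$, and the expected number of cycles of length at most $L$ in $G_+$ is at most $np_0\sum_{j\leq L}K^{j-1}$. So $0\leq\E(LP-mw_b)\leq\e n/2$ if $L$ is large and $p_0$ is small. This proves Theorem \ref{th3}.

\section{From paths to a Hamilton cycle}\label{secC}
In this section $D$ and $m$ are as in Theorem \ref{th2}, or else $D$ and $D(m)$ come from the graphs $G$ and $G(m)$ of Theorem \ref{th1} by replacing each edge with two opposite arcs. A \emph{forest} means a set of vertex-disjoint directed paths covering all $n$ vertices. Each path has a \emph{start} and an \emph{end}, which coincide if the path is a single vertex.

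\begin{proposition}\label{complete}
Every infinite set of values of $n$ has an infinite subset along which the following holds, for some constants $C,\e_0>0$. Fix $0<\e\leq\e_0$, let $n$ be large, and let $F$ be any forest in $D$ with at most $\e n$ paths. Give the arcs of $D(m)$ independent uniform $[0,1]$ weights $\xi$. Then with probability at least $1-C\e^{1/4}$, $D(m)$ has a Hamilton cycle whose arcs outside $F$ have total weight at most $\e^{1/4}$.
\end{proposition}

We use three published results.
\begin{description}
\item[Dyer, Frieze and McDiarmid \cite{DFM}.] Consider a linear program in non-negative variables with $s$ equality constraints and a fixed feasible point $\hat x$. Suppose that the costs $c_j$ are independent, each being uniform on $[0,1]$ or identically zero. Then the expected minimum cost is at most $s\cdot\max\set{\hat x_j:c_j\not\equiv0}$.
\item[Frankston, Kahn, Narayanan and Park {\cite[Theorem 1.7]{FKNP}}.] Let $J$ be a random subset of a finite set, with $|J|\leq\ell$ and $\Pr(S\subseteq J)\leq q^{|S|}$ for all $S$. Give the elements independent uniform $[0,1]$ weights. Then the lightest set in the support of $J$ has expected weight $O(q\ell)$, with an absolute constant.
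\item[K\"uhn, Osthus and Treglown \cite{KOT}.] A loopless digraph on $s$ vertices is a \emph{robust $(\nu,\l)$-outexpander} if, whenever $\l s<|S|<(1-\l)s$, at least $|S|+\nu s$ vertices have at least $\nu s$ in-neighbors in $S$. For every $\eta>0$ there is $\l_0>0$ such that, if $0<\nu\leq\l\leq\l_0$, every sufficiently large robust $(\nu,\l)$-outexpander with in- and out-degrees at least $\eta s$ is Hamiltonian.
\end{description}

We also split weights. If the $\xi_j$ are independent uniform $[0,1]$ variables and $\sum_j\s_j\leq1$, then $\Pr(\min_j\xi_j/\s_j\leq x)\leq x$. So there is a uniform $[0,1]$ variable $\xi$ with
\begin{equation}\label{split}
\xi\leq\min_j\xi_j/\s_j.
\end{equation}
We apply this to each arc, with copies $\xi',\xi'',\xi'''$ having $\s=1/4$, and copies $\xi_0,\xi_1,\ldots$ having $\s_j=2^{-j/4}/40$. Each step below uses a fresh copy.

\subsection{Blocks}
Let $H$ be the $d$-regular spanning subdigraph of $D$, where $d\geq\a n$. Neighbors are taken in $H$, and $e(S,T)$ is the number of arcs of $H$ from $S$ to $T$. We consider pairs of partitions $A_1,\ldots,A_k$ and $B_1,\ldots,B_k$ of the vertex set, the first for tails and the second for heads. An arc from $A_i$ to $B_j$ is a \emph{cross arc} if $i\neq j$. Put $\D_i=|A_i|-|B_i|$. The next lemma is a version of the robust component decomposition of K\"uhn, Lo, Osthus and Staden \cite{KLOS}.

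\begin{lemma}\label{blocks}
Along a subsequence there are a constant $k\leq1/\a$ and partitions such that:
\begin{enumerate}[(B1)]
\item $H$ has $o(n^2)$ cross arcs, $\D_i=o(n)$ and $|A_i|\geq d-o(n)$.
\item Each vertex of $A_i$ has at least $d/(2k)$ out-neighbors in $B_i$, and each vertex of $B_i$ has at least $d/(2k)$ in-neighbors in $A_i$.
\item For every $\l>0$ there is $\nu_0>0$ such that, for large $n$, we have $e(S,T)\geq\nu_0n^2$ whenever $S\subseteq A_i$, $T\subseteq B_i$, $|S|,|T|\geq\l n$ and $|S|+|T|\geq|A_i|-\nu_0n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider subsequences and partitions with $k$ fixed, $|A_i|+|B_i|=\Omega(n)$ and $o(n^2)$ cross arcs. One example has $k=1$. Regularity gives $d|\D_i|=o(n^2)$ and $|A_i||B_i|\geq d|A_i|-o(n^2)$. So (B1) holds and $k\leq1/\a$. Choose $k$ as large as possible.

If (B3) fails, then along a further subsequence some block has sets $S,T$ of linear size with $e(S,T)=o(n^2)$ and $|S|\geq|B_i\setminus T|-o(n)$. Then
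\[
e(S,B_i\setminus T)\geq d|S|-o(n^2)\geq d|B_i\setminus T|-o(n^2).
\]
All in-degrees equal $d$, so $e(A_i\setminus S,B_i\setminus T)=o(n^2)$. The block can therefore be split into $(S,B_i\setminus T)$ and $(A_i\setminus S,T)$, contradicting the choice of $k$.

Moving $o(n)$ vertices between parts affects neither (B1) nor (B3). Only $o(n)$ vertices are tails of more than $d/3$ cross arcs. Move each of them to an $A_j$ for which it has at least $d/k$ out-neighbors in $B_j$, and treat heads in the same way. This gives (B2).
\end{proof}

In the case of minimum degree $(\frac12+c)n$ we take $k=1$ and $H=D$ instead. Then (B3) still holds. Indeed, if $|S|+|T|\geq(1-c)n$ then every vertex of the smaller set has at least $cn/2$ neighbors in the larger one.

\subsection{Balancing}
For a set of arcs $F$, let $\partial_i(F)$ be the number of tails in $A_i$ minus the number of heads in $B_i$. A forest is \emph{balanced} if, for each $i$, it has as many ends in $A_i$ as starts in $B_i$. This is equivalent to $\partial(F)=\D$.

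Regard any arc set $F$ as a multidigraph on $[k]$. After we set aside cycles for as long as possible, what remains decomposes into $\|\partial(F)\|_1/2$ paths. Hence
\begin{equation}\label{circ}
\text{deleting at most $k\|\partial(F)\|_1$ suitable arcs from $F$ makes $\partial(F)=0$.}
\end{equation}

Unweighted balancing arguments by flows appear in \cite{GL}. We need the balancing arcs to be cheap as well.

\begin{lemma}\label{balance}
There is a constant $\eta>0$ such that w.h.p. we can move $o(n)$ vertices between parts, and find a set $P$ of $o(n)$ vertex-disjoint non-loop arcs of $D(m)$, so that for the new partitions:
\begin{enumerate}[(i)]
\item (B2) holds with $\eta n$ in place of $d/(2k)$;
\item $\partial(P)=\D$ and $\xi(P)=o(1)$;
\item for each $i<k$, $P$ contains an arc with its tail in $B_i$ and its head in $A_{i+1}$. We call these $k-1$ arcs the \emph{links}.
\end{enumerate}
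\end{lemma}
\begin{proof}
If $k=1$ take $P=\emptyset$. Otherwise let $\eta=\a/(32k^2)$. Call a cross arc $uv$ of $H$ from $A_i$ to $B_j$ \emph{heavy} if $u$ has at least $2\eta n$ out-neighbors in $B_j$, or $v$ has at least $2\eta n$ in-neighbors in $A_i$. Let $L_{ij}$ be the set of the other arcs from $A_i$ to $B_j$, and call it \emph{large} if $|L_{ij}|\geq100k^2n$.

Split the vertices at random into $V_0,V_1$. The number of arcs of $L_{ij}$ from $V_0$ to $V_1$ has mean at least $(|L_{ij}|-n)/4$. Its variance is at most $n|L_{ij}|$, since each arc meets at most $8\eta n$ others. By Chebyshev's inequality we can fix a split in which at least $1/8$ of every large $L_{ij}$ goes from $V_0$ to $V_1$. Call these arcs \emph{retained}.

Define $\hat x$ as follows. Heavy arcs get the value $1/d$. For large $L_{ij}$, spread $|L_{ij}|/d$ evenly over its retained arcs, so that each gets at most $8/d$. For any other $L_{ij}$, put $|L_{ij}|/d$ on a \emph{dummy} arc from $A_i$ to $B_j$ that has no end vertices and has capacity $\lceil100k^2/\a\rceil$. Extending $\partial$ linearly, we have $\partial(\hat x)=\partial(H)/d=\D$.

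By (B2), the total value leaving any vertex is at most $1-1/(2k)+16k\eta n/d\leq1$. By (B1), the sum of all values is $o(n)$. By merging greedily, we can therefore partition each $A_i$ into $o(n)$ groups, each with total value at most 1 leaving it. Partition each $B_i$ in the same way, according to the value entering.

Now minimize $\sum_e\xi'_ex_e$ over non-negative $x$ on the heavy, retained and dummy arcs, with dummy arcs free of charge. The constraints are $\partial(x)=\D$, the dummy capacities, and a bound of 1 for each group. With slack variables there are $o(n)$ equations, and $\hat x$ is feasible. By \cite{DFM} the expected minimum is $o(n)\cdot8/d=o(1)$.

This is a network flow problem, in which flow passes from a node $i$ to a group in $A_i$, then to a group in $B_j$, and then to a node $j$. So it has an integral optimum. The real arcs used by this optimum form a set $Q$ of size $o(n)$, with distinct tails and distinct heads.

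For each heavy arc $uv\in Q$ from $A_i$ to $B_j$, delete it from $Q$. Then move $u$ to $A_j$ or move $v$ to $B_i$, according to the condition that made the arc heavy. This changes $\partial$ and $\D$ by the same amount, and (i) holds after all of the moves. The arcs left in $Q$ go from $V_0$ to $V_1$, so they are vertex-disjoint.

We need $O(1)$ further arcs. For each unit of flow on a dummy arc, we need an arc from the corresponding $A_i$ to $B_j$. For each $i<k$, choose $j,j'$ such that $B_i\cap A_j$ and $A_{i+1}\cap B_{j'}$ have linear size. We need an arc from the first of these sets to the second, which will be the link, and an arc from $A_{j'}$ to $B_j$, which cancels its effect on $\partial$.

Reserve disjoint sets of linear size, avoiding the vertices of $Q$, for the tails and heads of all these arcs. Consider a pair $S,T$ of reserved sets. Either half of $S\times T$ consists of arcs of $D$, or w.h.p. the number of added arcs in $S\times T$ tends to infinity. In both cases there is w.h.p. an arc of $D(m)$ from $S$ to $T$ with $\xi''=o(1)$. Add these arcs to $Q$ to obtain $P$.
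\end{proof}

Now take the forest $F$ of Proposition \ref{complete} and delete the $o(n)$ arcs that meet a vertex of $P$. The result has at most $(\e+o(1))n$ paths, so $\|\partial\|_1\leq(2\e+o(1))n$. Apply \eqref{circ} and then add $P$. We obtain a balanced forest with at most $4k\e n$ paths, in which each link is a whole path. From now on, ``balanced'' includes this condition on the links.

\subsection{Cutting at random}
Let $\nu_0\leq\eta/10$ be given by (B3) for $\l=\eta/10$, and put $\g=\nu_0^2/20$ and $\nu=\g^2$.

Let $F$ be a balanced forest with at most $\g N$ paths, where $n^{1/6}\leq N\leq n$. Put each arc of $F$ into a set $U_0$ independently with probability $\rho=N/n$. Since $\E(\partial(U_0))=\rho\D=o(N)$, w.h.p. $\partial(U_0)=o(N)$. By \eqref{circ} we can discard the links and $o(N)$ other arcs from $U_0$ to get a set $U$ with $\partial(U)=0$. Then $F-U$ is balanced, and w.h.p. it has at most $2N$ paths.

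Let $A_i'\subseteq A_i$ and $B_i'\subseteq B_i$ consist of the ends and the starts of $F-U$ respectively, so $|A_i'|=|B_i'|$. Let $K_i$ be the bipartite graph of arcs of $H$ from $A_i'$ to $B_i'$, omitting those that go from an end of $F$ to a start of $F$.

\begin{lemma}\label{cut}
W.h.p., uniformly in $F$ and $N$, for all $i$ and all $S\subseteq A_i'$, $T\subseteq B_i'$,
\begin{equation}\label{exp}
|S|+|T|\geq|A_i'|-\nu N\quad\text{implies}\quad e_{K_i}(S,T)\geq\nu N\min\set{|S|,|T|}.
\end{equation}
\end{lemma}
The proof uses the fingerprint idea of Kleitman and Winston \cite{KW}. For related inheritance results see DeBiasio \cite{DeB}.
\begin{proof}
By the Chernoff bounds, for any fixed family of $n^{O(1)}$ sets $Z\subseteq A_i$, w.h.p. all of them satisfy
\begin{equation}\label{sample}
\big||Z\cap A_i'|-\rho|Z|\big|\leq2\g N,
\end{equation}
and similarly for subsets of $B_i$. We include in the families the sets $A_i,B_i$, all neighborhoods within the block, and the sets $\hat S,\hat T$ defined below. By Lemma \ref{balance}(i), $K_i$ then has minimum degree at least $(\eta-3\g)N\geq\eta N/2$.

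Suppose that $S,T$ violate \eqref{exp}. If $|S|\leq\eta N/5$ then $|B_i'\setminus T|\leq\eta N/4$, and so $e_{K_i}(S,T)\geq|S|\eta N/4$, a contradiction. The same applies to $T$. So $|S|,|T|>\eta N/5$ and $e(S,T)\leq2\nu N^2+\g^2N^2=3\g^2N^2$.

Let $S_0$ be the set of vertices of $S$ with at most $\g N$ out-neighbors in $T$. Then $|S\setminus S_0|\leq3\g N$. Start with $\hat T=B_i$. While some vertex of $S_0$ has at least $\nu_0n$ out-neighbors in $\hat T$, delete those neighbors from $\hat T$. This stops after at most $1/\nu_0$ steps. Let $\hat S$ be the set of vertices of $A_i$ with fewer than $\nu_0n$ out-neighbors in the final $\hat T$. Then
\[
S_0\subseteq\hat S,\qquad|T\setminus\hat T|\leq\g N/\nu_0,\qquad e(\hat S,\hat T)<\nu_0n^2.
\]
The pair $\hat S,\hat T$ is determined by at most $1/\nu_0$ vertices, so it lies in a fixed family of size $n^{O(1)}$. By \eqref{sample},
\[
\rho|\hat S|\geq|S|-5\g N,\qquad\rho|\hat T|\geq|T|-(2+1/\nu_0)\g N,\qquad|A_i'|\geq\rho|A_i|-2\g N.
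\]
Since $10\g+\g/\nu_0\leq\nu_0$, we get $|\hat S|,|\hat T|\geq\eta n/10$ and $|\hat S|+|\hat T|\geq|A_i|-\nu_0n$. This contradicts (B3).
\end{proof}

When \eqref{exp} holds,
\[
e_{K_i}(S,T)\geq\nu N(|S|+|T|-|A_i'|)\qquad\text{for all }S,T.
\]
By the max-flow min-cut theorem, $K_i$ then has a fractional perfect matching $x$ with all $x_e\leq1/(\nu N)$.

The gain from cutting at random is the following. Suppose that we choose a matching $J$ in $\bigcup_iK_i$ so that $\Pr(S\subseteq J\mid U_0)\leq q^{|S|}$ for all $S$. Then
\begin{equation}\label{spread}
\Pr(S\subseteq J)\leq(q\rho^{1/2})^{|S|}.
\end{equation}
\textbf{Explanation for \eqref{spread}:} we may assume that the arcs of $S$ have distinct tails and distinct heads, and that none goes from an end of $F$ to a start of $F$. So for each $uv\in S$ there is an arc of $F$ leaving $u$ or entering $v$. All such arcs must lie in $U_0$, and each is counted at most twice. This has probability at most $\rho^{|S|/2}$.

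\subsection{Halving the number of paths}
\begin{lemma}\label{halve}
Let $F$ and $N$ be as above, and give the arcs fresh uniform $[0,1]$ weights. Then there is a balanced forest $F'$ with at most $\g N/2$ paths such that $F'\setminus F$ has expected weight $O((N/n)^{1/2})$.
\end{lemma}
\begin{proof}
We first construct a random $F'$ without looking at the weights. Cut $F$ as above. Keep each edge $e$ of each $K_i$ independently with probability $Mx_e$, where $M$ is a large constant.

In the graph of kept edges, the values $1/\max\set{\deg u,\deg v}$ form a fractional matching. Given that $uv$ is kept, the number of other kept edges at $u$, or at $v$, has mean and variance at most $M$. So the conditional expectation of $\max\set{\deg u,\deg v}$ is at most $1+M+2M^{1/2}$. By Jensen's inequality and the integrality of the bipartite matching polytope, a maximum matching $J$ of kept edges leaves at most $4NM^{-1/2}$ ends uncovered in expectation.

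Remove from $J$ the at most $2k$ arcs that meet links. Then $(F-U)\cup J$ consists of paths and cycles. At most $2N/L$ of the cycles contain more than $L$ arcs of $J$. The expected number containing exactly $j$ arcs of $J$ is at most $(2N)^j(M/(\nu N))^j=O(1)$. Remove one arc of $J$ from each cycle, and let $F'=(F-U)\cup J$. This forest is balanced, because $J$ has no cross arcs.

For large constants $M,L$, the expected number of paths of $F'$, given a successful cut, is at most $\g N/8$. So with probability at least $1/2$ the cut succeeds and $F'$ has at most $\g N/2$ paths. Condition on this event. By \eqref{spread}, for non-empty $S$,
\[
\Pr(S\subseteq J)\leq\brac{\frac{2M\rho^{1/2}}{\nu N}}^{|S|},
\]
and $|J|\leq2N$. By \cite{FKNP}, the lightest possible $J$ has expected weight $O(\rho^{1/2})$. We take a corresponding $F'$.
\end{proof}

Let $\e_0=\g/(4k)$ and $N_j=2^{-j}\cdot4k\e n/\g$. Apply Lemma \ref{halve} with $N=N_j$ and weights $\xi_j$, for $j=0,1,\ldots$, stopping as soon as $N_j\leq n^{1/5}$. By \eqref{split}, the expected $\xi$-weight of all the arcs added is
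\begin{equation}\label{cost}
\sum_jO\brac{2^{j/4}(2^{-j}\e)^{1/2}}=O(\e^{1/2}).
\end{equation}

\subsection{Closing the cycle}
We now have a balanced forest $F$ with at most $\g N$ paths, where $n^{1/5}/2\leq N\leq n^{1/5}$. Cut it once more. We claim that if the cut succeeds, then there are perfect matchings of the $K_i$ that turn $F-U$ into a Hamilton cycle. The method of merging cycles is that of K\"uhn and Osthus \cite{KO}.

Begin with arbitrary perfect matchings, which turn $F-U$ into a union of cycles. For $i=1,\ldots,k$ in turn, remove the matching of $K_i$. The cycles that used it break into $s=|A_i'|$ paths from $B_i'$ to $A_i'$. Form a digraph on these paths, with an arc from one path to another when $K_i$ joins the end of the first to the start of the second.

By \eqref{exp}, this digraph has in- and out-degrees at least $\nu N$, and $\nu N\leq s\leq2N$. Let $\l$ be a small constant and $\nu'=\nu\l/8$. Given $S$ with $\l s<|S|<(1-\l)s$, let $T$ be the set of vertices with fewer than $2\nu's$ in-neighbors in $S$. If $|T|\geq s-|S|-\nu's$, then \eqref{exp} gives
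\[
\nu N\l s/2\leq e_{K_i}(S,T)<2\nu's^2\leq4\nu'Ns,
\]
which is false. So after loops are deleted the digraph is a robust $(\nu',\l)$-outexpander, and by \cite{KOT} it is Hamiltonian.

We therefore have a new perfect matching of $K_i$ that merges all the cycles through $A_i'\cup B_i'$ and leaves the other cycles unchanged. After step $k$, each set $A_i'\cup B_i'$ lies on a single cycle. The links show that it is the same cycle for all $i$. This proves the claim.

Let $J$ be the union of the final matchings, conditioned on a successful cut. By \eqref{spread} with $q=1$ we have $\Pr(S\subseteq J)\leq(2\rho^{1/2})^{|S|}$, and $|J|\leq2N$. By \cite{FKNP}, the lightest possible $J$ has expected $\xi'''$-weight $O(N^{3/2}n^{-1/2})=o(1)$. Together with Lemma \ref{balance}, \eqref{cost} and Markov's inequality, this proves Proposition \ref{complete}.

\section{Hamilton cycles and bipartite matchings}\label{secT}
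We prove Theorems \ref{th1} and \ref{th2} together. In the first case let $b=2$ and $T=tsp(G(m))$. In the second let $b=1$, $G=D^\pm$, $G(m)=D(m)^\pm$ and $T=atsp(D(m))$. In both cases $b|V|=2n$.

Let $\b^\th(G)$ be the supremum in \eqref{beta} restricted to $|y_v|\leq\th/n$. It increases to $\b_b(G)$ as $\th\to\infty$. Deleting edges can only increase $\b_b$, so Lemma \ref{facts} in the appendix gives
\begin{equation}\label{bounded}
\t_b\leq\b_b(G)\leq\frac9{4\a}.
\end{equation}

\subsection{Lower bound}
Following W\"astlund \cite{W12}, we allow degrees to fall short of $b$ at a price. Let
\[
L^\th(G)=\min_M\set{X(M)+\frac\th n\brac{b|V|-2|M|}},
\]
where $M$ ranges over subgraphs of maximum degree at most $b$, and $|M|$ is the number of edges.

\begin{lemma}\label{penalty}
Fix $\th$ and let $n\to\infty$. For any graph $G$ with at least $n$ vertices and maximum degree at most $n$, w.h.p. $L^\th(G)=\b^\th(G)+o(|V|/n)$.
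\end{lemma}
\begin{proof}
Apply Theorem \ref{th3} with $w_e=(1-nX(e)/(2\th))_+$. Here $p_e\approx2\th/n$, and we can take $K=3\th$. We have $L^\th(G)=\frac\th n(b|V|-2\,mw_b(G))$. The substitution $y_v=\frac\th n(1-2f_v)$ gives
\[
\frac\th n\brac{b|V|-2\Phi(f)}=\sum_v\E(\G_vY_v)-\sum_{uv\in E}\E(Y_u+Y_v-X)_+.
\]
Finally, $\E(s-X)_+=\int_0^{s_+}\Pr(X\leq x)\,dx=\frac12s_+^2+o(n^{-2})$, uniformly for $s\leq2\th/n$.
\end{proof}

Adding $m$ edges lowers $\b^\th$ by at most $2\th^2m/n^2=o(1)$. A Hamilton cycle (for $b=2$) or a perfect matching (for $b=1$) pays no penalty. So for every fixed $\th$, w.h.p.
\begin{equation}\label{lower}
T\geq\b^\th(G)-o(1),
\end{equation}
and in the directed case the same bound holds for $ap(D(m))$.

\subsection{Upper bound}
\begin{lemma}\label{upper}
Given $\e>0$ and an infinite set of values of $n$, there are a constant $\th$ and an infinite subset along which $\Pr(T\leq\b^\th(G)+\e)\geq1-\e$.
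\end{lemma}
\begin{proof}
Pass to the subsequence of Proposition \ref{complete}. Write $X(e)=\phi(U_e)$, where $U_e$ is uniform on $[0,1]$ and $\phi$ is the quantile function of $X$. Then $\phi(u)/u\to1$ as $u\downarrow0$. Fix a small $\s>0$. By \eqref{split} we may assume that, for $e=uv$,
\[
U_e\leq\min\set{\frac{U'_e}{1-\s},\ \frac{2\xi_{uv}}\s,\ \frac{2\xi_{vu}}\s},
\]
with independent uniform $U',\xi$. The last term is omitted in the directed case.

Let $M$ attain $L^\th(G)$ for the weights $U'$, and put $C_0=3/\a$. Every edge of $M$ has $U'_e\leq2\th/n$, since otherwise deleting it would help. By Lemma \ref{penalty} and \eqref{bounded}, w.h.p.
\[
U'(M)\leq\b^\th(G)+o(1)\qquad\text{and}\qquad|M|\geq n-\frac{C_0n}{2\th}.
\]
Viewed in $G$, or in $D$ in the directed case, $M$ is a union of paths and cycles. The expected number of cycles of length $j$ with all $U'_e\leq2\th/n$ is at most $(2\th)^j$, so w.h.p. $M$ has $o(n)$ cycles. Delete an edge from each cycle and orient the paths. This gives a forest $F$ with at most $C_0n/\th$ paths, independent of $\xi$ and of the added edges.

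By Proposition \ref{complete}, with probability $1-O(\th^{-1/4})$ there is a Hamilton cycle whose edges outside $F$ have total $U$-weight at most $\frac2\s(C_0/\th)^{1/4}$. If $\th$ is large in terms of $\s$, then every edge of this cycle has $U_e$ so small that $X(e)\leq(1+\s)U_e$. Thus
\[
T\leq(1+\s)\brac{\frac{\b^\th(G)+o(1)}{1-\s}+\frac2\s\brac{\frac{C_0}\th}^{1/4}}.
\]
Choose $\s$ small and then $\th$ large.
\end{proof}

Since $\b^\th\leq\b_b$ and the lemma applies to every subsequence, w.h.p. $T\leq\b_b(G)+o(1)$.

\subsection{Removing the truncation}
\begin{lemma}\label{trunc}
For all $\a>0$ and $0<\e<1$ there is $\th$ such that $\b_b(G)\leq\b^\th(G)+\e$ for every $G$ satisfying the hypothesis of Theorem \ref{th1} or Theorem \ref{th2}.
\end{lemma}
\begin{proof}
Otherwise there are graphs $G_i$ and numbers $\th_i$ with $\b^{\th_i}(G_i)>\b^i(G_i)+\e$ for $i=1,2,\ldots$.

Consider replacing each vertex of a graph or digraph by $t$ copies, with copies adjacent exactly when the originals are. This preserves the hypothesis. It also preserves every $\b^\th$. Indeed, by concavity and symmetry we may give all copies of $v$ the same function $y_v/t$, and then $\Psi$ is unchanged.

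Take $m=n$. By \eqref{lower} we can blow up each $G_i$ so much that the orders increase and $T\geq\b^{\th_i}(G_i)-\e/3$ with probability at least $2/3$. By Lemma \ref{upper} there is a $\th$ such that, for infinitely many $i$, we have $T\leq\b^\th(G_i)+\e/3$ with probability at least $2/3$. These two events are incompatible when $i\geq\th$.
\end{proof}

Lemma \ref{trunc} and \eqref{lower} give the lower bound $\b_b(G)-o(1)$. By \eqref{bounded}, an additive error of $o(1)$ is also a relative one. Theorems \ref{th1} and \ref{th2} follow.

\section{Final remarks}
We have found the asymptotic weight of the optimal tour, in probability, for every graph with a dense regular spanning subgraph. Density is needed only to join up the paths. Let $G$ be any $d$-regular graph with $d\to\infty$. Lemma \ref{penalty}, with $d$ in the role of $n$, and Lemma \ref{facts} show that the cheapest cover of $G$ by at most $\e|V|$ disjoint paths has weight $(\t_2+o(1))|V|/d$ as $d\to\infty$ and then $\e\to0$. We have not been able to close such a cover into a tour when $d=o(|V|)$.

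\noindent\textbf{Conjecture:} w.h.p. $tsp(G)\approx\t_2|V|/d$ for the $d$-dimensional hypercube, and for $d$-regular graphs with $d\to\infty$ whose non-trivial eigenvalues are all $o(d)$.

It would also be interesting to know whether $m=0$ suffices in Theorem \ref{th1} at minimum degree exactly $n/2$. Another problem is to treat graphs such as $K_{n/3,2n/3}$, where the random edges carry most of the weight of the tour.

\appendix
\section{Calculations with $\b_b$}
\begin{lemma}\label{facts}
Let $G$ have positive degrees $d_v$ and average degree $\hd$.
\begin{enumerate}[(a)]
\item $b^2/4\leq\t_b\leq(b+1)^2/4$.
\item If all $|y_v|\leq\th/\hd$ then $\Psi_G(y)\leq\t_b|V|/\hd+4\th^2\hd^{-2}\sum_v|d_v-\hd|$.
\item $\b_b(G)\geq\t_b|V|/\hd+\frac{b^2}4I$, where
\[
I=\sum_v\frac1{d_v}-\frac{|V|}{\hd}=\frac1{\hd^2}\sum_v\frac{(d_v-\hd)^2}{d_v}\geq0.
\]
\end{enumerate}
In particular, $\b_b(G)=\t_b|V|/d$ if $G$ is $d$-regular.
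\end{lemma}
\begin{proof}
Let $\psi(y)$ be the expression maximized in \eqref{tau}. If every $y_v$ equals $y/\hd$, then $\Psi_G=\psi(y)|V|/\hd$.

(a) For the lower bound take $y\equiv b/2$. For the upper bound use $s_+^2\geq2\pi s-\pi^2$ with $\pi=\G\G'/b$ and $s=y(\G)+y(\G')$. Since $\E(\pi\mid\G)=\G$, this gives $\psi(y)\leq\E(\pi^2)/4=(b+1)^2/4$.

(b) Let $y^*$ maximize $\psi$ subject to $|y|\leq\th$, and put $h(\G)=\E((y^*(\G)+y^*(\G'))_+\mid\G)\leq2\th$. Optimality gives $\E((\G-h)(y-y^*))\leq0$ for all $|y|\leq\th$. The concave functional $\Psi_G$ lies below its tangent at $y^*/\hd$, so
\[
\Psi_G(y)\leq\frac{\psi(y^*)|V|}{\hd}+\frac1{\hd}\sum_v\E\brac{\brac{\G-\frac{d_v}{\hd}h}(\hd y_v-y^*)}.
\]
Replacing $d_v/\hd$ by 1 makes each summand non-positive, and changes it by at most $4\th^2|d_v-\hd|/\hd$.

(c) Given $y$, take $y_v=(y+c_v)/\hd$ with the constants $c_v=\frac b2(\hd/d_v-1)$, so that $\sum_vd_vc_v=0$. We use $(s+t)_+^2\leq s_+^2+2s_+t+t^2$ with $t=c_u+c_v$. The linear terms cancel when summed over the edges, and so
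\[
\Psi_G\geq\frac{\psi(y)|V|}{\hd}+\frac b{\hd}\sum_vc_v-\frac1{\hd^2}\sum_vd_vc_v^2=\frac{\psi(y)|V|}{\hd}+\frac{b^2}2I-\frac{b^2}4I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) is now immediate. The inequality in (b) is Lemma \ref{facts}(c). All degrees lie in $[\a n,n]$, so $I=o(1)$ if and only if $\sum_v|d_v-\hd|=o(n^2)$. This gives the ``only if'' assertion. The ``if'' assertion follows from Lemma \ref{facts}(b) and Lemma \ref{trunc}.

For (c), let $\b^\th(W)$ be the stated supremum restricted to $|y|\leq\th$. If $W$ is the step function of $G$ then $\b^\th(W)=\b^\th(G)$, since by concavity we may average $y$ over each step. For $|y|,|y'|\leq\th$ we have
\[
\frac12(y+y')_+^2=\int_{-\th}^\th\int_{-\th}^\th1_{s<y}\,1_{t<y'}\,1_{s+t>0}\,ds\,dt.
\]
So the double integral in (c) is an integral over $s,t$ of terms $\iint W(x,x')g_s(x)g_t(x')\,dx\,dx'$, where $g_s(x)=\Pr(y(x,\G)>s)\in[0,1]$. Hence $\b^\th$ is $O(\th^2)$-Lipschitz in the cut distance, and $\b^\th(G)\to\b^\th(W)$ for each $\th$. By Lemma \ref{trunc}, $\b_2(G)\to\sup_\th\b^\th(W)$.
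\end{proof}

\end{document}
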